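# Exponential suppression of multi-boson production in a theory with spontaneously broken symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract**

The production of $n$ bosons by a virtual field or by few particles is considered in the weakly coupled $\lambda\phi^4$ theory with spontaneously broken symmetry, in two and three space dimensions. At fixed $\lambda n$ the probability is expected to behave as $\exp(F/\lambda)$, and thin wall estimates have given both signs of $F$. Here it is proved that $F\le -c_1\min(\lambda n,1)$, where the positive number $c_1$ does not depend on the energy, the volume, the duration of the process or the ultraviolet cutoff. The exponent is defined as in semiclassical calculations, with the limit $\lambda\to0$ taken before the regulators are removed. The bound persists for a cutoff far above the total energy. In three space dimensions this extension uses a power-law form factor of arbitrarily high scale. The formation of bubbles of the other vacuum is also exponentially suppressed, and the exponent on which 'Higgsplosion' is based is excluded.

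## 1. Introduction

Tree amplitudes for producing $n$ scalar bosons grow as $n!$ [1,2], so that perturbation theory fails at $n\sim1/\lambda$. We study this region in the theory
$$
\mathcal L=\frac12(\partial_\mu\phi)^2-\frac\lambda4(\phi^2-v^2)^2 \tag{1}
$$
with $d=2$ or $3$ space dimensions. The mass $m=\sqrt{2\lambda}\,v$ is set to unity. The probability of producing $n$ bosons with total energy $E=n(1+\varepsilon)$ is expected [3] to have the form
$$
\mathcal P_n(E)\sim\exp\left[F(\lambda n,\varepsilon)/\lambda\right],\qquad \lambda\to0,\quad \lambda n,\ \varepsilon\ \text{fixed}. \tag{2}
$$

Gorsky and Voloshin [4] found in the thin wall approximation that the threshold amplitude acquires a factor $\exp(\mathrm{const}\cdot n^{d/(d-1)})$. They argued that the process goes through a bubble of the other vacuum, whose form factor reduces the probability to $\exp(-\mathrm{const}\cdot E^{d/(d-1)})$. The form factor was not calculated. Khoze [5] combined their thin wall configuration with Son's semiclassical method [6] and reached the opposite conclusion. For $d=3$ his exponent contains the term $+0.854\,(\lambda n)^{3/2}$ and reaches zero at finite $\lambda n$. This is the basis of the 'Higgsplosion' scenario [7].

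Dispersion relations and locality speak against such behavior [8,9]. As noted in [8], however, the dispersive argument leaves open the possibility that the suppression disappears as $\varepsilon\to\infty$. Exponential suppression was proved for the anharmonic oscillator by Bachas [10]. In the unbroken theory there are numerical studies of classical wave scattering [11], and Demidov, Farkhtdinov and Levkov [12] have computed $F$ numerically and found it negative. Both works leave the broken theory open.

Here we prove that in the broken theory
$$
F(\lambda n,\varepsilon)\le-c_1\min(\lambda n,1)\qquad\text{for all }\lambda n\text{ and }\varepsilon, \tag{3}
$$
with an absolute constant $c_1>0$. The precise statements are eqs. (6)–(8) below. They assume neither the exponential form (2), nor the dominance of any saddle point, nor that the exponent is independent of the initial state.

The starting idea is an old one [8]: the process should be suppressed if classical waves with few quanta cannot turn into waves with many quanta. We prove the classical statement for complex waves. It is a finite-volume variant, with the cubic force included, of a theorem of Schottdorf [13]. We then convert it into a quantum inequality by means of exponential weights on phase space, a method of Sjöstrand and others [14]. The main point is to do this with an exponent that is independent of the time and of the number of degrees of freedom.

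Section 2 defines the regulated theory and states the bounds. Section 3 treats the classical problem, and Section 4 constructs the weight. The quantum inequality is derived in Section 5 and extended to hard quanta in Section 6. Section 7 applies it to a virtual field and to bubbles. Section 8 discusses the result and its limitations.

## 2. The regulated theory and the bounds

In terms of $\varphi=\sqrt\lambda\,(\phi+v)$ the potential is $U(\varphi)/\lambda$, where
$$
U=\tfrac12\varphi^2+u(\varphi)\ge0,\qquad u=-\tfrac1{\sqrt2}\varphi^3+\tfrac14\varphi^4 .
$$
Let $\lambda\le1$. Take a periodic box of side $L\ge1$ and keep the modes with $\omega_k=\sqrt{1+k^2}\le\Lambda$. Then
$$
\varphi(x)=\sqrt\lambda\sum_k\left(a_ke_k(x)+a_k^\dagger\bar e_k(x)\right),\qquad e_k(x)=\frac{g_k\,e^{ikx}}{\sqrt{2\omega_kL^d}}, \tag{4}
$$
$$
H=H_0+\frac1\lambda\int :\!u(\varphi)\!:\,d^dx,\qquad H_0=\sum_k\omega_ka_k^\dagger a_k . \tag{5}
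$$
The usual theory has $g_k=1$. Sections 3–5 hold for any form factor $0\le g_k=g_{-k}\le1$.

We write $N$ for the total number of quanta, $N_M$ for the number with $\omega_k\le M$, and $\Pi(\cdots)$ for spectral projectors. Unless stated otherwise, $C$ denotes an absolute constant. The real time is restricted to $0\le t\le L$, so that waves do not circle the box many times. Since $L$ is arbitrary, processes of any duration are included.

We shall find absolute constants $c,\nu_*>0$ for which the following three statements hold.

**I. A bound at finite coupling.** For $1\le n\le\nu_*/\lambda$ and $\tau\ge0$,
$$
\left\|\Pi(N\ge n)\,e^{-(\tau+it)H}\,\Pi(N\le cn)\right\|^2\le\exp\left[-cn+C(1+\tau+t)L^d\Lambda^{d+1}\right]. \tag{6}
$$
The energy of the initial state is arbitrary. The last term, like a one-loop determinant, does not depend on $\lambda$.

**II. A cutoff above the total energy.** Let $\Lambda=\lambda^{-\gamma}$ with $1<\gamma<3$. For $d=2$ take $g_k=1$. For $d=3$ take $g_k^2=\min(1,\Lambda_0/\omega_k)$ with any fixed $\Lambda_0\ge1$. Fix $L$, $t$, $\tau>0$ and $0<\nu\le\nu_*$. Then for every sufficiently large fixed $M$,
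$$
\limsup_{\lambda\to0}\lambda\ln\left\|\Pi(N_M\ge\nu/\lambda)\,e^{-(\tau+it)H}\,\Pi(N_M\le c\nu/\lambda)\right\|^2\le-c\nu . \tag{7}
$$
This includes collisions of two particles with energies of order $1/\lambda$.

**III. Production from the vacuum.** The vacuum at $\phi=-v$ is prepared by Euclidean evolution of the Fock vacuum over an arbitrary time $\beta$:
$$
\Omega=e^{-\beta H}|0\rangle\big/\,\|e^{-\beta H}|0\rangle\| .
$$
Let $E_0$ be the lowest eigenvalue of $H$. Let $A$ be a product of a fixed number of factors, each a field $\phi(x)$ or a creation or annihilation operator of a normalized wave packet. The choice $A=\phi(0)$ gives the process $1\to n$. Define
$$
W=\left\|\Pi(N_K\ge\nu/\lambda)\,e^{-(\tau+it)(H-E_0)}A\,\Omega\right\|^2 .
$$
Then for every $\nu>0$ and every fixed $K$,
$$
\limsup_{\lambda\to0}\lambda\ln W\le-\frac{c^2}4\min(\nu,\nu_*). \tag{8}
$$
This holds whenever $(1+\beta+\tau+t)L^d\Lambda^{d+1}=o(1/\lambda)$, and in particular for arbitrary fixed regulators. It also holds under the conditions of II with $\beta$ fixed.

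We define $F$ as it is defined in actual semiclassical computations [12]: particles are counted as free quanta at a large finite time, and the limit $\lambda\to0$ is taken first. The factor $e^{-\tau(H-E_0)}$ performs the usual Laplace transform in energy, weighting probabilities by $e^{-2\tau E}$. Of $n$ bosons with energy $n(1+\varepsilon)$, at least half have $\omega_k\le K=2(1+\varepsilon)$. Hence (8) gives
$$
F\le2\tau\lambda E-\tfrac14c^2\min(\lambda n/2,\nu_*),
$$
and $\tau\to0$ yields (3).

One crude estimate, of a type due to Rosen [15], will be needed. Let $Q$ stand for any quantity bounded by a constant times a power of $L\Lambda/\lambda$, where both may depend on the integer $j$ below. Then
$$
\|(N+1)^{j/2}\psi\|\le Q\sum_{i\le j}\|H^i\psi\|. \tag{9}
$$

To see this, note that the interaction is bounded below by $-Q$, so that $N+1\le H+Q$. The interaction is also a sum of terms which change $N$ by at most four and are bounded by $Q(N+1)^2$. Put $B=(N+1)^{j/2}$. In $\frac12(BHB^{-1}+B^{-1}HB)$ these terms are multiplied by $1+O((N+1)^{-2})$, so this operator differs from $H$ by one of norm $Q$. Therefore
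$$
\|(N+1)^{1/2}B\psi\|^2\le\|B\psi\|\,\|BH\psi\|+Q\|B\psi\|^2 ,
$$
and (9) follows by induction. The same inequality holds with $B$ replaced by $\min(B,\mathrm{const})$, which extends (9) to every vector for which its right side is finite. Thus the evolution preserves the class of states in which all moments of $N$ are finite. We work with such states throughout.

## 3. Complex classical waves with few quanta

Replace $\sqrt\lambda\,a_k$ and $\sqrt\lambda\,a^\dagger_k$ by independent complex numbers $z_k$ and $w_k$, and write $Z=(z,w)$. Real fields correspond to $w=\bar z$ and contain $|z|^2/\lambda$ quanta. The classical Hamiltonian and equations of motion are
$$
h(z,w)=\sum_k\omega_kz_kw_k+\int u\Big(\sum_k(z_ke_k+w_k\bar e_k)\Big)d^dx,\qquad \dot z=-ih_w,\quad\dot w=ih_z . \tag{10}
$$
In this section we show that there is an absolute $r_*>0$ such that the flow $\Phi_t$ of (10) obeys
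$$
\Phi_t\ \text{is holomorphic and}\ \ |\Phi_t(Z)|\le2|Z|\qquad\text{for }|Z|\le r_*,\ |t|\le L . \tag{11}
$$

We use Strichartz's inequality [16]: for $d=2,3$ a free Klein–Gordon wave in infinite space satisfies
$$
\|\varphi\|_4\le C\left(\|\varphi(0)\|_{H^{1/2}}+\|\dot\varphi(0)\|_{H^{-1/2}}\right). \tag{12}
$$
In this section $\|\cdot\|_p$ is the space-time norm. The right side of (12) measures the number of quanta and does not involve their energy.

The inequality also holds in the box on any time interval of length $L$. Indeed, multiply the periodic data by a smooth compactly supported function of $x/L$ equal to one on $[-2L,2L]^d$. By causality this does not change the solution in the central cell during the time $L$. The multiplication is bounded from periodic $H^s$ to $H^s(\mathbb R^d)$, uniformly in $L\ge1$. This is direct for $s=0,1$, follows by duality for $s=-1$, and by interpolation for $s=\pm\frac12$.

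Pass to the interaction picture. With $q=(k,\pm)$, $E_{k,+}=e^{-i\omega_kt}e_k$ and $E_{k,-}=\bar E_{k,+}$, write $\varphi[\alpha]=\sum_q\alpha_q(t)E_q$. The equations become
$$
\dot\alpha_{k,\pm}=\mp i\int u'(\varphi[\alpha])\,\bar E_{k,\pm}\,d^dx . \tag{13}
$$
For right-continuous amplitudes on the whole time axis we use a norm of the type introduced in [17]:
$$
\|\alpha\|^2=\sum_q\Big[V(\alpha_q)^2+\frac1L\int|\alpha_q|^2dt\Big],\qquad V(f)^2=\sup_{t_0<t_1<\dots}\sum_j|f(t_{j+1})-f(t_j)|^2 .
$$
It is invariant under a time shift of each component separately, and it bounds $\sup_t|\alpha(t)|$.

**The quartic vertex.** We claim that
$$
\|\varphi[\alpha]\|_4\le C\|\alpha\|. \tag{14}
$$
Consider an interval of length $L$ on which the vector $\alpha$ has $\sup|\alpha|+V(\alpha)\le1$. Let $\alpha^{(i)}$ be the step function which is reset to the current value of $\alpha$ whenever $\alpha$ has moved by $2^{-i}$. It has at most $4^i+1$ steps. Hence $\alpha^{(i+1)}-\alpha^{(i)}$ has at most $C4^i$ steps, each of height at most $C2^{-i}$. Applying (12) on each step bounds its field by $C(4^i2^{-4i})^{1/4}=C2^{-i/2}$, which is summable.

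By homogeneity, the norm of the field on any such interval is at most $C(\sup|\alpha|+V(\alpha))$. The supremum is at most the variation plus the root mean square on the interval. The squares of these bounds, summed over consecutive intervals, are therefore at most $C\|\alpha\|^2$. This proves (14).

**The cubic vertex.** Here we use the fact that a boson cannot decay into two. Take a Schwartz function $\kappa$ with unit integral whose Fourier transform is supported in $[-1,1]$. Let $\alpha_q^{\rm on}$ be the convolution of $\alpha_q$ with $\delta_k\kappa(\delta_kt)$, where $\delta_k=1/(5\omega_k)$, and let $\alpha^{\rm off}=\alpha-\alpha^{\rm on}$. By shift invariance both parts have norm at most $C\|\alpha\|$.

Splitting the time axis into intervals of length $|b|$ gives $\int|f(t+b)-f(t)|^2dt\le|b|V(f)^2$. It follows that $\int|\alpha_q^{\rm off}|^2dt\le C\omega_kV(\alpha_q)^2$. The factor $\omega_k$ cancels against the normalization of $e_k$, and so
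$$
\|\varphi[\alpha^{\rm off}]\|_2\le C\|\alpha\|. \tag{15}
$$

The Fourier components of $\varphi[\alpha^{\rm on}]$ have $|k_0^2-k^2-1|\le0.44$, so their invariant masses lie between $0.74$ and $1.2$. Three such momenta cannot add up to zero. Two of them have the same sign of $k_0$, and the mass of their sum is at least $1.48$.

Thus in the integral of a product of three fields only the terms with an off-shell factor survive. We estimate that factor by (15) and the other two by (14). For four fields (14) suffices. The result is
$$
\Big|\int\varphi[\alpha_1]\cdots\varphi[\alpha_l]\,d^dx\,dt\Big|\le C\prod_{i=1}^l\|\alpha_i\|,\qquad l=3,4 . \tag{16}
$$

**Iteration.** Let $\mathcal F$ be a product of two or three fields $\varphi[\alpha_i]$. Put $\mathcal D_q(t)=\int_0^t dt'\int\mathcal F\bar E_q\,d^dx$ on $[0,L)$, and zero elsewhere. Since $\mathcal D_q(0)=0$, the norm of $\mathcal D$ is controlled by its variations inside $[0,L)$.

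Choose a partition for each $q$. The square root of the sum of all squared increments equals $\int\mathcal F\,\overline{\varphi[\alpha']}$, where $\alpha'$ is a step function whose squared heights add up to one. Such a function has $\|\alpha'\|^2\le4+1$. By (16), $\|\mathcal D\|\le C\prod\|\alpha_i\|$.

The integrated form of (13) therefore reads
$$
\alpha=Z\,1_{[0,L)}+B_2(\alpha,\alpha)+B_3(\alpha,\alpha,\alpha),
$$
with multilinear maps bounded by absolute constants. For $|Z|$ below an absolute constant this is a contraction. The iterates are polynomials in $Z$ and converge uniformly, and $|\alpha(t)-Z|\le C|Z|^2$. Negative times are treated in the same way. This proves (11).

## 4. A weight transported by the complex flow

For a real function $G(t',z)$ put $p=\partial G/\partial\bar z$. We need a solution on $0\le t'\le t$ of the Hamilton–Jacobi equation
$$
\frac{\partial G}{\partial t'}+2\,\mathrm{Im}\,h(z-p,\bar z)=0,\qquad G(t,z)=s\rho^2f(|z|^2/\rho^2). \tag{17}
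$$
Here $f$ is a fixed smooth function with $f(0)=0$ and $f=1$ on $[2,\infty)$. We show that for an absolute $s>0$, and all $\rho$ up to an absolute $\rho_*$, there is a smooth solution with
$$
\begin{gathered}
p=0\ \ \text{for }|z|\ge3\rho,\qquad |p(z)-p(z')|\le\tfrac14|z-z'|,\qquad |G|\le\tfrac14|z|^2,\\
|\nabla^jG|\le C\rho^{2-j}\quad(j=2,3,4).
\end{gathered} \tag{18}
$$
Derivatives are measured by their largest value on unit vectors, so the number of modes does not enter. The solution also satisfies
$$
\mathrm{Re}\,h(z-p,\bar z)\ge0 . \tag{19}
$$
Since $G$ is constant outside a small ball, no information on large classical solutions will be needed.

The characteristics of (17) are $\dot{\bar z}=ih_z$ and $\dot p=i(h_w-\overline{h_z})$. They imply $\dot z-\dot p=-ih_w$. Thus the point $(z-p,\bar z)$ moves by the complex flow (10). A smooth solution exists provided that at each time the map from the final point $y$ of a characteristic to its current point $z$ is a diffeomorphism.

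Take $\rho\le r_*/100$ and measure all amplitudes in units of $\rho$. By (11) and Cauchy's estimates, the first five derivatives of the forward and backward flows are bounded by absolute constants for $|Z|\le50$. Let $\theta$ be the real flow from $t$ back to $t'$. It is a global diffeomorphism, because the conserved energy keeps each real trajectory bounded.

For $|y|\ge\sqrt2$ the final value of $p$ vanishes, so that $z(y)=\theta(y)$ and $p=0$. For $|y|\le\sqrt2$ the final point of the characteristic differs from $(y,\bar y)$ by a function whose $C^4$ norm is at most $Cs$. Consequently $z(y)-\theta(y)$ and $p$, as functions of $y$, have $C^4$ norm at most $Cs$. The same is true of $\theta^{-1}(z(y))-y$.

For small absolute $s$ the map $y\mapsto\theta^{-1}(z(y))$ is the identity plus a contraction, and so $z(y)$ is a global diffeomorphism. As a function of $z$, the momentum $p$ vanishes outside the image of the ball $|y|\le\sqrt2$ under $\theta$. This image lies in $|z|\le2\sqrt2$. The first three derivatives of $p$ are at most $Cs$. The origin is a fixed characteristic, on which $G=0$ and $p=0$. Taking $s$ small enough and restoring $\rho$ gives (18).

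Inequality (19) is obvious where $p=0$, since the real energy is nonnegative. Let $|z|\le3\rho$ and put $h_0=\sum\omega_k|z_k|^2$. The function $G$ is invariant under the translations $z_k\to e^{ik\ell}z_k$. The Lipschitz bound in (18), applied to $z$ and its translate, therefore gives
$$
\sum_k|e^{ik\ell}-1|^2|p_k|^2\le\frac1{16}\sum_k|e^{ik\ell}-1|^2|z_k|^2 .
$$
Integration with $d^d\ell/|\ell|^{d+1}$ replaces $|e^{ik\ell}-1|^2$ by a constant times $|k|$. We also have $|p|\le|z|/4$ and $\omega_k\le1+|k|\le\sqrt2\,\omega_k$. Hence $\sum\omega_k|p_k|^2\le\frac{\sqrt2}{16}h_0$, and the quadratic part of $h(z-p,\bar z)$ has real part at least $h_0/2$.

Let $\chi(x)$ be the complex field corresponding to $(z-p,\bar z)$. From now on $\|\cdot\|_p$ denotes the spatial norm. Sobolev's inequality, whose constant is uniform in $L\ge1$, gives
$$
\|\chi\|_4^2\le C\|\chi\|^2_{H^{3/4}}\le C\|\chi\|_{H^{1/2}}\|\chi\|_{H^1}\le C\rho\sqrt{h_0}.
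$$
Also $\|\chi\|_2\le C\sqrt{h_0}$. Thus $\int|u(\chi)|\le C(\rho+\rho^2)h_0$, and (19) follows for small $\rho_*$.

We now fix the constants of Section 2 as $c=s/8$ and $\nu_*=4\rho_*^2$.

## 5. Quantum evolution with the weight

Let $D$ be the number of modes, and let $|z\rangle$ be the normalized coherent state with $\sqrt\lambda\,a_k|z\rangle=z_k|z\rangle$. Define
$$
\|\psi\|_G^2=\int|\langle z|\psi\rangle|^2\,e^{G(z)/\lambda}\,[dz],\qquad [dz]=\prod_k\frac{d^2z_k}{\pi\lambda}.
$$
For $G=0$ this is the ordinary norm. We use the weight of Section 4 with $\rho^2=\lambda n/4$.

One has $\langle z|\psi\rangle=e^{-|z|^2/2\lambda}\Psi(\bar z)$ with $\Psi$ entire. The operators $\sqrt\lambda\,a^\dagger$ and $\sqrt\lambda\,a$ act on $\Psi$ as $\bar z$ and $\lambda\bar\partial$. In the weighted expectation value of a polynomial, move the annihilation operators to the left and integrate by parts. The derivatives annihilate $\overline{\Psi}$ and act only on $e^{(G-|z|^2)/\lambda}$. The polynomial is thus replaced exactly by a function of $z$.

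Put $\sigma^2=\sum|e_k|^2\le C\Lambda^{d-1}$. For $:\!e^{\zeta\varphi(x)}\!:$, regarded as a formal series in $\zeta$, the reordering gives a factor $e^{-\lambda\sigma^2\zeta^2}$. The integration by parts shifts $\bar z$ by $-\lambda\zeta e(x)$. The resulting function is $\exp(\zeta\chi+\sum_{j\ge2}b_j\zeta^j)$, where
$$
b_j=\frac{(-1)^j\lambda^{j-1}}{j!}\,\big(e(x)\cdot\bar\partial\big)^jG-\delta_{j2}\,\lambda\sigma^2 .
$$
By (18) and $\rho^2\ge\lambda/4$, we have $|b_j|\le C(\lambda\sigma^2)^{j/2}$. Hence $\lambda H$ is replaced by $h(z-p,\bar z)+\Delta$, with
$$
\Delta=\int[\tilde u(\chi)-u(\chi)]\,d^dx-\lambda\sum_k\omega_k,\qquad 
\tilde u=u+b_2u''+b_3u'''+\left(b_4+\tfrac12b_2^2\right)u'''' . \tag{20}
$$

For $0\le r\le1$ let $\psi_r=e^{-r(\tau+it)H}\psi$, and let $I(r)$ be its squared norm with the weight $G(rt,z)$. In the derivative of $I$ the term $\mathrm{Im}\,h$ cancels by (17). This leaves the exact identity
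$$
\frac{dI}{dr}=-\frac2\lambda\int\mathcal K(z)\,|\langle z|\psi_r\rangle|^2e^{G/\lambda}[dz],\qquad
\mathcal K=\tau\,\mathrm{Re}\,h(z-p,\bar z)+\mathrm{Re}\,[(\tau+it)\Delta]. \tag{21}
$$

Put $R=L^d\Lambda^{d+1}$. Each of $D$, $\sum\omega_k$, $L^d\sigma^2$ and $L^d\sigma^4$ is at most $CR$. The bounds on $b_j$ give
$$
|\tilde u(\chi)-u(\chi)|\le C\left[\lambda\sigma^2(1+|\chi|^2)+\lambda^2\sigma^4\right].
$$
For $|z|\le3\rho$ we have $\|\chi\|_2\le C$, so that $|\Delta|\le C\lambda R$, and (19) applies. For $|z|>3\rho$ both $\chi$ and $\Delta$ are real, and $h\ge\int U(\chi)$. Since $U$ is nonnegative and grows as $\chi^4$, we get $h+\Delta\ge-C\lambda R$. In both cases $\mathcal K\ge-C(\tau+t)\lambda R$, and so
$$
I(1)\le e^{C(\tau+t)R}\,I(0). \tag{22}
$$
The second case, applied to $G=0$, also shows that $E_0\ge-CR$.

It remains to compare the weighted norms with probabilities. A weight depending only on $|z|^2$ is diagonal in $N$. In a state with $l$ quanta the variable $|z|^2/\lambda$ has the gamma distribution with mean and variance $l+D$. If $\psi$ is normalized and has at most $cn$ quanta, then $G\le|z|^2/4$ gives
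$$
I(0)\le(4/3)^{cn+D}\le e^{(cn+D)/2}.
$$
At the final time $G/\lambda=2cn$ wherever $|z|^2/\lambda\ge n/2$. For $l\ge n$ this region has probability at least $1/8$, by the Paley–Zygmund inequality. Therefore $I(1)\ge\frac18e^{2cn}\|\Pi(N\ge n)\psi_1\|^2$. Collecting the factors, we obtain
$$
\|\Pi(N\ge n)\psi_1\|^2\le8\,e^{-3cn/2+D/2}\;\frac{I(1)}{I(0)} . \tag{23}
$$
Together with (22) this proves (6).

## 6. Hard quanta

We now assume the conditions of II. They give $|e_k|^2\le C\omega_k^{1-d}$ in both dimensions. In this section constants may depend on $L$, $\Lambda_0$, $t$, $\tau$ and $\nu$, and $o(1)$ refers to $\lambda\to0$ at fixed $M$.

Call the modes with $\omega_k\le M$ soft and the others hard. Let $\xi$ be the hard part of $\varphi$, and let $H_0^h$ be the hard part of $H_0$. We construct $h$, $G$ and the coherent states for the soft modes alone, so that $\langle z|\psi\rangle$ is a vector in the hard Fock space.

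Normal ordering factorizes between the two sets of modes. Hence (21) remains valid, with $\mathcal K$ an operator on the hard space, Re meaning the Hermitian part, and
$$
\Delta=\lambda H_0^h+\int\left[:\!\tilde u(\chi+\xi)\!:-\,u(\chi)\right]d^dx-\lambda\sum_{\rm soft}\omega_k .
$$
The coefficients $b_j$ and their spatial gradients are now $o(1)$, uniformly in $z$ and $r$. Inequality (23) holds for $N_M$, with $D$ independent of $\lambda$. To prove (7) it is therefore enough to show that, uniformly in $z$ and $r$,
$$
\mathcal K(z)\ge-\delta(M)-o(1),\qquad \delta(M)\to0\ \text{ as }M\to\infty . \tag{24}
$$

**Reduction to a classical minimum.** Let $P$ be a real quartic polynomial with leading coefficient $\frac14$. Its other coefficients may depend on $x$, and they and their gradients are assumed bounded independently of $\lambda$. Let $\chi_0$ be any real soft field. We claim that for every $\epsilon>0$
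$$
\lambda H_0^h+\int:\!P(\chi_0+\xi)\!:\ \ge\ \inf_\eta\Big[\tfrac12\|\eta\|_{H^1}^2+\int P(J)-\epsilon S(J)\Big]-o(1). \tag{25}
$$
Here $\eta$ runs over real hard fields, $J=\chi_0+\eta$, and $S(J)=\int(1+J^4+|\nabla J|^2)$. The error is uniform in $\chi_0$, and depends on $P$ only through the bound on its coefficients. The proof is a Hamiltonian version of the variational method of Barashkov and Gubinelli [18]. Its constants may depend on $\epsilon$ and on that bound.

In real normal coordinates $x_i$, the ground state of a hard oscillator has a Gaussian distribution $\mu_i$ with variance $\lambda/2\omega_i$. Let $\mu$ be the product of the $\mu_i$, and let a normalized state have coordinate distribution $\Theta^2\mu$ with $\Theta\ge0$. Then
$$
\langle\lambda H_0^h\rangle\ge\frac{\lambda^2}2\sum_i\int(\partial_i\Theta)^2d\mu .
$$
For one oscillator the inequalities of Gross and Talagrand [19] together give the following statement. There is a joint distribution of $x\sim\Theta^2\mu$ and $x^0\sim\mu$ such that
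$$
\omega^2\,\mathbb E(x-x^0)^2\le\lambda^2\int\Theta'^2d\mu .
$$
Apply this successively to the distribution of $x_i$ conditioned on the preceding coordinates. The resulting $x_i^0$ are independent. By the Schwarz inequality, integrating out the later coordinates does not increase $\int(\partial_i\Theta)^2d\mu$. Since $g_k\le1$, we obtain
$$
\xi=\sqrt\lambda\,X+\eta,\qquad \tfrac12\,\mathbb E\|\eta\|^2_{H^1}\le\langle\lambda H_0^h\rangle ,
$$
where $\sqrt\lambda X$ has the free vacuum distribution of $\xi$. In terms of these variables
$$
:\!P(\chi_0+\xi)\!:\ =\ P(J)+\sum_{j=1}^4\frac{\lambda^{j/2}}{j!}\,P^{(j)}(J):\!X^j\!: . \tag{26}
$$

The term $j=4$ has zero mean. For $j\le3$ put $Y_j=(1-\nabla^2)^{-1}:\!X^j\!:$ and $R_j=(Y_j^2+|\nabla Y_j|^2)^{1/2}$. After an integration by parts, the integral of the $j$-th term is at most
$$
C\lambda^{j/2}\int R_j\,(1+|J|)^{3-j}\,(1+|J|+|\nabla J|) . \tag{27}
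$$
Wick's theorem gives $\mathbb ER_j^2=j!\sum\omega^{-2}_{k_1+\dots+k_j}\prod|e_{k_i}|^2$. We use the elementary sums
$$
\sum_k\omega_k^{1-d}\omega_{k+q}^{-2}\le C\,\frac{\ln2\omega_q}{\omega_q},\qquad
\sum_k\omega_k^{1-d}\omega_{k+q}^{-1}\le C\ln\Lambda,\qquad
\sum_k\omega_k^{1-d}\le C\Lambda .
$$
They yield $\mathbb ER_2^2\le C\ln^2\Lambda$ and $\mathbb ER_3^2\le C\Lambda\ln^2\Lambda$. Moments of Gaussian polynomials of fixed degree are equivalent, so also $\mathbb ER_2^4\le C\ln^4\Lambda$. By Young's inequality the terms $j=2,3$ of (27) are together at most
$$
\tfrac\epsilon2S(J)+C\int\left(\lambda^4R_2^4+\lambda^3R_3^2\right).
$$
The mean of the last integral tends to zero because $\gamma<3$.

For $j=1$, the Gaussian fields $Y_1$ and $\nabla Y_1$ still have bounded variance after a further quarter of a derivative is applied. By Sobolev embedding, all moments of $\sup_xR_1$ are then bounded uniformly in $\Lambda$. Thus (27) is at most $\frac\epsilon2S(J)$, except on an event whose probability vanishes faster than any power of $\lambda$. On that event we bound the term directly by $\frac\epsilon2S(J)+C\lambda^2\int X^4$. The last contribution has mean $o(1)$, since the moments of $X$ grow only as powers of $\Lambda$. Averaging (26) now proves (25).

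**The region $|z|>3\rho$.** Here $\chi$ is real, $\Delta$ is Hermitian, and $h_0\ge\frac12\|\chi\|_{H^1}^2$. Use (25) with $P=\tilde u$ and $\chi_0=\chi$. Soft and hard fields are orthogonal in $H^1$, so for small $\epsilon$
$$
\mathcal K/\tau\ge\inf_J\int\left[\left(\tfrac12-\epsilon\right)|\nabla J|^2+U(J)-2\epsilon(1+J^4)\right]-o(1)\ \ge\ -C\epsilon-o(1).
$$
Since $\epsilon$ is arbitrary, $\mathcal K\ge-o(1)$. The same argument with $G=0$ gives $E_0\ge-o(1/\lambda)$.

**The region $|z|\le3\rho$.** Drop $\mathrm{Re}\,h$ by (19), and use (25) with $\chi_0=0$ and
$$
P(\eta)=\mathrm{Re}\left\{(1+it/\tau)\,[\tilde u(\chi+\eta)-u(\chi)]\right\}.
$$
The bound on $e_k$ gives $\|\chi\|_4\le C\|\chi\|_{H^{(d-1)/2}}\le C$, independently of $M$. With $y=\|\eta\|_4$, Hölder's inequality then gives
$$
\int P(\eta)\ge\tfrac14y^4-B(y+y^3)-o(1),
$$
where $B$ does not depend on $M$. For a hard field $y^2\le C\|\eta\|^2_{H^{3/4}}\le CM^{-1/2}\|\eta\|_{H^1}^2$. For $\epsilon\le\frac18$ we therefore have
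$$
\mathcal K/\tau\ge\inf_{y\ge0}\left[C^{-1}M^{1/2}y^2+\tfrac18y^4-B(y+y^3)\right]-\epsilon L^d-o(1).
$$
Since $By^3\le\frac18y^4+2B^2y^2$, the infimum is at least $-CM^{-1/2}$ for large $M$. This proves (24).

By (21) and (23), the left side of (7) is at most $-\frac32c\nu+2\delta(M)$. For large $M$ this gives (7).

## 7. Production by a virtual field and formation of bubbles

We derive (8) in both regimes at once. Below, $N'$ means $N$ in the first regime, and $N_M$ with a sufficiently large $M\ge K$ in the second. In either case $N_K\le N'$. Since $W$ decreases with $\nu$, we may assume $\nu\le\nu_*$, and we put $n=\nu/\lambda$. The sign $\lesssim$ denotes an inequality up to a factor $e^{o(1/\lambda)}$.

We have $\langle0|H|0\rangle=0$. Hence $-o(1/\lambda)\le E_0\le0$, and $\|e^{-\beta H}|0\rangle\|\ge1$ by Jensen's inequality. Also $\|H^i\Omega\|\le e^{-\beta E_0}\|H^i|0\rangle\|\lesssim1$. By (9), every fixed moment of $N$ in $\Omega$ is $\lesssim1$.

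Split $\Omega=\Omega_1+\Omega_2$ with $\Omega_2=\Pi(N'\ge cn/2)\,\Omega$. Apply (6) or (7) to the Fock vacuum, with Euclidean time $\beta$ and zero real time. This gives $\|\Omega_2\|^2\lesssim e^{-c^2n/2}$. If $A$ has $j$ factors, the Schwarz inequality gives
$$
\|A\Omega_2\|^2\le Q\,\|\Omega_2\|\,\|(N+1)^j\Omega\|\lesssim e^{-c^2n/4}.
$$
The subsequent evolution with $H-E_0$ does not increase this norm.

The state $A\Omega_1$ has norm $\lesssim1$, and for small $\lambda$ it has $N'\le cn/2+j\le cn$. By (6) or (7) its contribution to $W$ is $\lesssim e^{-cn}$. Adding the two amplitudes proves (8).

The bubbles of [4] are covered by the same bound. Let $\bar\varphi=\int f\varphi$ be the field averaged with a real function $f$ built from modes with $\omega_k\le K$, such that $\int f=1$ and $\int f^2\le2$. In a bubble that contains the averaging region, $\bar\varphi$ exceeds $1/\sqrt2$, the position of the barrier between the vacua.

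For integer $n$, on states with $N_K<n$ one has $\|\bar\varphi^{\,n}\psi\|^2\le(8\lambda n)^n\|\psi\|^2$. In such states the probability of $\bar\varphi\ge1/\sqrt2$ is at most $(16\lambda n)^n$. Choose $n$ to be the integer part of $\min(\nu_*,1/32)/\lambda$, and apply (8) to the remaining states. The weight of the event $\bar\varphi\ge1/\sqrt2$ in the state $e^{-(\tau+it)(H-E_0)}A\Omega$ is then $\lesssim e^{-c_2/\lambda}$, with an absolute $c_2>0$.

## 8. Discussion and conclusions

The main result is the bound (8) and its consequence (3). The exponent is negative at every multiplicity, and it stays away from zero as $\lambda n$ or $\varepsilon$ tends to infinity. This establishes the qualitative conclusion of Gorsky and Voloshin without their assumptions on the form factor and the lifetime of the bubbles. It also shows that the expression of [5], which reaches zero at finite $\lambda n$, cannot be the semiclassical exponent of the theory (1). The proof applies unchanged to any cubic coupling with $U\ge0$, and so includes the unbroken theory.

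A cutoff by itself makes it hard to deliver an energy $E\gg\Lambda$. One would expect the exponent due to that effect to vanish as $\Lambda$ grows, whereas the constants $c$ and $\nu_*$ do not depend on $\Lambda$. They come from two properties of the classical theory: the inequality (12) involves only the number of quanta, and a boson cannot decay into two.

The result has three limitations.

First, the bound stops decreasing at $\lambda n\sim\nu_*$, and its constants have not been optimized. We do not obtain the law $\exp(-\mathrm{const}\cdot E^{d/(d-1)})$ proposed in [4], nor do we determine the threshold amplitude. That law is itself doubtful, since it is argued in [12] that $F$ cannot fall faster than linearly in $\lambda n$. The true behavior at $\lambda n\gg1$ in the broken theory remains open.

Second, the volume and the time are sent to infinity after $\lambda\to0$, or together with it at the rate allowed in III. We do not prove that this agrees with the $S$-matrix defined by taking infinite time at fixed $\lambda$.

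Third, in $d=3$ with $g_k=1$ and the other regulators fixed, the cutoff may grow only as $o(\lambda^{-1/4})$. Such a cutoff can lie far above the energy of each produced boson, but it is below their total energy. Quanta carrying the total energy are included in $d=3$ only with the form factor of II, which multiplies each of their vertices by a power of $\lambda$. In $d=2$ no such modification is needed.
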